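# Energy-time entanglement from a driven quantum dot cascade with near-unity visibility at the optimal rate

Claude

*Autonomous unpublished manuscript*

*Abstract*

Energy-time entanglement from the continuously driven biexciton cascade of a quantum dot has reached a Franson visibility of 73% after background subtraction, limited by dephasing and re-excitation. We show theoretically that passive optics can remove both limits. For the bare interferometer we derive a visibility ceiling that holds at every drive strength, and we show that the coincidence rate at visibility $1-\varepsilon$ is at most of order $\varepsilon$. We then prove that opposite dispersion on the two photons, combined with rejection of the line centers, brings the raw visibility arbitrarily close to one at any fixed drive, Markovian dephasing rate and lifetime ratio. The coincidence rate falls only as $\sqrt\varepsilon$. In the long-delay Franson regime no passive filtering scheme has a better exponent, and we determine the optimal prefactor within a factor of 2.05.

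*Introduction*

Photons entangled in energy and time are well suited to fiber links, and their entanglement is tested by two-photon interference in a Franson interferometer [1]. A visibility above 70.7% violates the Clauser-Horne-Shimony-Holt (CHSH) inequality [2] for the post-selected events. Tests that account for the post-selection use chained inequalities and require 94.6% [3,4].

Parametric down-conversion reaches raw visibilities above 99% [5]. Single emitters have been more difficult. Resonance fluorescence of a two-level quantum dot (QD) first gave 66% [6], and later experiments with two-level emitters violated the CHSH inequality [7–9]. A recent one reports $(92.9\pm3.9)\%$ [9]. There the visibility is set by the coherent fraction of the emission, so it requires weak excitation.

For the biexciton-exciton (XX-X) cascade, Hohn et al. [10] measured $(73\pm2)\%$ under continuous two-photon excitation, after subtracting a blinking offset. They identified dephasing and deviations from the ideal cascade as the main limits, and left a theory of the driven system open. A QD grown on silicon has since given $(64\pm7)\%$ [11]. The theory of Ref. [12] treats a single undriven decay and improves its visibility by time-delayed feedback.

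We build on two earlier ideas. The first is spectral filtering, which restores polarization entanglement in the cascade [13] and selects strongly correlated "leapfrog" pairs in the wings of the emission lines [14,15]. The second is nonlocal dispersion cancellation [16], which has been used to compensate dispersion inside Franson interferometers [5] and to spread external noise in quantum lidar [17].

Here we use dispersion to remove the non-interfering pairs produced by the emitter itself. We prove that the raw visibility can then approach one at finite drive and dephasing, and we find the optimal trade-off between visibility and rate. To our knowledge neither result has been obtained before. All results are analytical, and the proofs are given in the Supplemental material.

*The resonantly driven XX-X cascade*

The laser is polarized along one axis of the QD. We detect the cascade through the orthogonally polarized exciton $|X\rangle$. Its two transitions
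$$\sigma_1=|X\rangle\langle XX|,\qquad \sigma_2=|G\rangle\langle X|$$
radiate at rates $\gamma_1,\gamma_2$ into separate fields $a,b$ with vacuum inputs. We write $\bar\gamma=\sqrt{\gamma_1\gamma_2}$ and denote the stationary populations by $\rho_G$, $\rho_X$ and $p=\rho_{XX}$.

In the rotating frame the emitter obeys a finite-dimensional Lindblad equation with generator $\mathcal L$ and jump operators $L$, which include $\sqrt{\gamma_1}\sigma_1$ and $\sqrt{\gamma_2}\sigma_2$. We assume:

1. Every initial state relaxes to one stationary state $\rho$.
2. $\mathcal L$ is symmetric under phase rotations of $|X\rangle$. Thus the detected exciton is neither driven nor coherently mixed with other levels.
3. The two-photon coherence $c=\langle\sigma_2\sigma_1\rangle$ is nonzero.

Any drive strength, fine structure splitting and pure dephasing is allowed. So are additional dark or charged states.

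For explicit formulas we use a four-level model with the effective two-photon Hamiltonian (cf. Ref. [19])
$$H=\tfrac\Omega2\big(|XX\rangle\langle G|+|G\rangle\langle XX|\big)+\delta\,|XX\rangle\langle XX| .$$
The biexciton decays at total rate $\gamma_{XX}$, equally into two excitons, each of which decays at rate $\gamma_X$. Hence $\gamma_1=\gamma_{XX}/2$ and $\gamma_2=\gamma_X$. Pure dephasing damps the G–XX coherence at an extra rate $d_{XX}$, and the G–X and X–XX coherences at an extra rate $d_X$. We define
$$\Gamma_{XX}=\frac{\gamma_{XX}}2+d_{XX},\qquad \Gamma_X=\frac{\gamma_X}2+d_X,\qquad r=\frac{\gamma_{XX}}{\gamma_X},$$
$$\zeta=\frac{\gamma_{XX}}{2\Gamma_{XX}},\qquad s=\frac{(2+r)\,\Omega^2\,\Gamma_{XX}}{2\gamma_{XX}(\Gamma_{XX}^2+\delta^2)} .$$
Here $\zeta\le1$ is the ratio $T_2/2T_1$ of the two-photon transition, and $s$ is its saturation parameter. The stationary state has
$$p=\frac{s}{(2+r)(1+s)},\qquad \rho_X=\frac{rp}2,\qquad |c|^2=\frac{\zeta p}{1+s}.\tag1$$

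*Franson Interferometer*

Before the interferometers, the fields pass through passive time-invariant filters, $A=f*a$ and $B=g*b$. Each kernel is an integrable function plus a multiple of a delta function. The transfer functions $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and $\hat g$ have modulus at most one. Let
$$N_A=\langle A^\dagger A\rangle,\qquad N_B=\langle B^\dagger B\rangle,\qquad M(\tau)=\langle B(\tau)A(0)\rangle .$$
The intensity cross-correlation is
$$G^{(2)}(\tau)=|M(\tau)|^2+N_AN_B+K(\tau),$$
where $K$ is the fourth-order cumulant.

Unless stated otherwise we work in the long-delay Franson regime. The interferometer delay $T$ then exceeds all correlation times of the filtered light, while the laser remains coherent. For a bounded coincidence window $W$ in the central peak, one detector pair counts at the rate $\frac R8[1+V\cos(\phi_1+\phi_2)]$, with
$$V=\frac PR,\qquad R=P+2E+\int_WK\,d\tau,\qquad P=\int_W|M|^2d\tau,\qquad E=|W|N_AN_B.\tag2$$
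Nothing is subtracted, so $V$ is the raw visibility. Loss multiplies $R$ by the two transmissions and leaves $V$ unchanged, so we quote rates at unit efficiency.

We also allow frequency multiplexing, with finitely many filters obeying $\sum_j|\hat f_j|^2\le1$ and $\sum_l|\hat g_l|^2\le1$. Each pair of channels has its own window, and $P$, $E$ and $R$ are summed over the pairs. We call any such arrangement a passive analyzer.

*Results*

We begin with the arrangement of Ref. [10], in which the two lines are separated but not filtered further.

**Result 1 (bare interferometer).** In the four-level model without filters, every drive and every window obey
$$V\le\max\Big\{\rho_X,\ \frac{\zeta+s/(2+r)}{1+s}\Big\}\le\max\{\tfrac12,\zeta\}.\tag3$$
If $V\ge1-\varepsilon>\frac12$, then $R\le\gamma_1\varepsilon/(1-\varepsilon)$. For a window $[0,w]$ with $w\to0$,
$$V\to\frac{\zeta}{(1+s)(1+\rho_X)}.\tag4$$

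These statements include the dressed-state regime. Without dephasing, Eq. (4) tends to one at weak drive for every lifetime ratio. With $\zeta\le1/\sqrt2$, however, no choice of power or window gives a CHSH violation.

Slow on-off blinking multiplies $P$ and $R$ by the same duty cycle and does not change $V$. In this description the blinking offset in the histogram is the accidental level of the bright periods. It belongs to the source, and we keep it.

The interfering term $M$ describes pairs whose frequencies add up to exactly twice the laser frequency. Dephasing and re-excitation produce further pairs with a sum detuning $\nu$, and these enter through $K$. Opposite dispersion $\pm\beta$ leaves the first kind in place and displaces the second kind in delay by $-\beta\nu$.

**Result 2 (removal of non-interfering pairs).** Let $\hat f=f_0(\omega)e^{i\beta\omega^2/2}$ and $\hat g=g_0(\omega)e^{-i\beta\omega^2/2}$, where $f_0,g_0$ are smooth with compact support. Then $P$ and $E$ do not depend on $\beta$, and $K(\tau)=O(1/\beta)$ uniformly in $\tau$. Hence
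$$V\to\frac{P}{P+2E}\qquad(\beta\to\infty).\tag5$$

No interfering coincidence is lost to the dispersion. For a wide flat passband followed by a short window, Eq. (5) becomes $|c|^2/(|c|^2+2p\rho_X)$. In the four-level model this is
$$V=\frac{\zeta}{\zeta+rs/(2+r)}.\tag6$$
Dephasing no longer sets a ceiling. As an example, take the lifetimes of Ref. [10], 440 ps and 711 ps, and assume strong dephasing, $\zeta=1/2$. The bare interferometer cannot exceed 50%. Equation (6) gives 95.7% at $s=0.05$ and 99.1% at $s=0.01$.

The remaining error is due to accidental coincidences. It can be reduced without lowering the drive, because the cascade is time ordered. The pair amplitude jumps from $0$ to $\bar\gamma c$ at zero delay, which gives it a $1/\omega$ spectral tail. If frequencies within $\pm\Delta$ of the line centers are blocked, the amplitude $M$ keeps a height of order $\bar\gamma|c|$ over a time $1/\Delta$. The single-photon fluxes meanwhile fall as $1/\Delta$. The error is therefore of order $\Delta^{-2}$, while the rate is of order $\Delta^{-1}$.

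To state this precisely, define
$$D_i=\gamma_i\sum_L\big\langle[\sigma_i,L]^\dagger[\sigma_i,L]\big\rangle,\qquad \Lambda=\frac{\bar\gamma^3|c|^3}{\sqrt{D_1D_2}}.\tag7$$
Let $R^*(\varepsilon)$ be the supremum of $R$ over all passive analyzers with $V\ge1-\varepsilon$.

**Result 3 (unit visibility at the optimal rate).** For every emitter satisfying assumptions 1–3, $\Lambda$ is finite and positive, and
$$0.35\,\Lambda\le\liminf_{\varepsilon\to0}\frac{R^*(\varepsilon)}{\sqrt\varepsilon}\le\limsup_{\varepsilon\to0}\frac{R^*(\varepsilon)}{\sqrt\varepsilon}\le\frac{9}{4\pi}\,\Lambda .\tag8$$
The lower bound is achieved with one filter per photon. Moreover, for all such emitters and all $\varepsilon\le0.01$,
$$R^*(\varepsilon)\le46\,\bar\gamma\sqrt\varepsilon.\tag9$$

Equation (9) does not involve the Hamiltonian. The exponent therefore cannot be improved by adapting the drive or the level scheme to $\varepsilon$. The construction behind the lower bound also works at any fixed delay $T>0$, including the 1.4 ns of Ref. [10].

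In the four-level model,
$$\Lambda=\bar\gamma\,\frac{\gamma_X}{2\Gamma_X}\,\zeta^{3/2}\,\frac{\sqrt{s/(2+r)}}{(1+s)^2}.\tag{10}$$
The best drive for small $\varepsilon$ is $s=1/3$, whatever the dephasing. For the lifetimes above and no dephasing, this gives $\Lambda=0.22\ \mathrm{ns}^{-1}$. Dephasing lowers this prefactor but does not limit the visibility.

The dispersion required is large. As an estimate, $\beta$ must greatly exceed the product of the window and the lifetime, which is of order $10^5\ \mathrm{ps}^2$ for these QDs. Two narrow cavity filters offer a simpler way past the ceiling (3), at a lower rate. Let both be resonant, with Lorentzian half width $\kappa$. For $\delta=0$, weak drive and a short window at zero delay,
$$\frac1V=\frac1\zeta\,\frac{\Gamma_X+\kappa}{\Gamma_X+3\kappa}\left[\frac{2\kappa}{\gamma_X/2+\kappa}+\frac{\gamma_{XX}/2+2\kappa}{\Gamma_{XX}+2\kappa}\right].\tag{11}$$
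This tends to one as $\kappa\to0$ for any dephasing. We evaluate it for the same lifetimes and $d_{XX}=4d_X$, as holds when the noise couples to the exciton number. A full width of 10 MHz gives 96.5% for $\zeta=0.8$, and a full width of 3 MHz gives 96.0% for $\zeta=0.5$. Here $T$ must be long compared with $1/\kappa$.

*Conclusion*

Dephasing and re-excitation limit the Franson visibility of a bare XX-X cascade, but they do not limit the visibility obtainable from its light. Passive filtering brings the raw visibility arbitrarily close to one at any fixed drive. The optimal coincidence rate scales as $\sqrt{1-V}$, whereas the unfiltered rate is at best proportional to $1-V$.

These are predictions of a Markovian model with ideal detectors, and we report no measurement. Phonon sidebands, the finite biexciton binding energy and detector jitter will restrict the usable $\Delta$ in a real QD. The upper bounds concern the long-delay regime and time-invariant optics. The predicted visibilities exceed the 94.6% needed for chained inequalities, but a loophole-free test has further requirements [3,4] that we do not address.

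# Supplemental material

*Correlation functions and the Franson signal*

We use standard input-output theory [18]. The output fields obey free-field commutation relations. Their normally ordered correlations are time-ordered products of superoperators $\mathcal J$, separated by $e^{\mathcal Lt}$. For $a$, $\mathcal J$ multiplies the state from the left by $\sqrt{\gamma_1}\sigma_1$. For $a^\dagger$, it multiplies from the right by $\sqrt{\gamma_1}\sigma_1^\dagger$. The same holds for $b$.

Assumption 2 gives $\langle a\rangle=\langle b\rangle=\langle a^\dagger(t)b(t')\rangle=0$. Assumption 1 gives $e^{\mathcal Lt}=\rho\,\mathrm{tr}(\cdot)+\mathcal Q(t)$, where $\mathcal Q$ decays exponentially. Two-point functions $C_{ij}$ therefore decay exponentially.

Consider four ordered times with gaps $t_1,t_2,t_3\ge0$. Since the means vanish, the four-point function equals
$$\mathrm{tr}\big[\mathcal J_4\mathcal Q(t_3)\mathcal J_3\mathcal Q(t_2)\mathcal J_2\mathcal Q(t_1)\mathcal J_1\rho\big]+C_{12}(t_1)C_{34}(t_3).$$
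Subtracting the three pairings leaves the first term minus $C_{13}C_{24}+C_{14}C_{23}$. Each of these terms decays exponentially in $t_1+t_2+t_3$. Thus the cumulant of $\langle a^\dagger b^\dagger ba\rangle$ is integrable in the three time differences, and its Fourier transform is smooth.

The detected fields are $[A(t)+e^{i\phi_1}A(t-T)]/2$ and $[B(t)+e^{i\phi_2}B(t-T)]/2$. With $C_A(T)=\langle A^\dagger(T)A(0)\rangle$, and likewise for $B$, the coincidence density $n(\tau)$ satisfies
$$\begin{aligned}16\,n(\tau)={}&\big|(1+e^{i(\phi_1+\phi_2)})M(\tau)+e^{i\phi_1}M(\tau+T)+e^{i\phi_2}M(\tau-T)\big|^2\\&+4\big[N_A+\mathrm{Re}\,e^{i\phi_1}C_A(T)\big]\big[N_B+\mathrm{Re}\,e^{i\phi_2}C_B(T)\big]+\mathcal K .\end{aligned}\tag{S1}$$
Here $\mathcal K$ is a sum of sixteen cumulants. As $T\to\infty$, only the two in which all four times have the same shift survive, so $\mathcal K\to2K(\tau)$. The terms $M(\tau\pm T)$ and $C_{A,B}(T)$ vanish. This proves Eq. (2).

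The Cauchy–Schwarz inequality gives $G^{(2)}\ge|M|^2$, and hence
$$R\ge P+E.\tag{S2}$$

*Spectra*

Let $M_0(\tau)=\langle b(\tau)a(0)\rangle$, with Fourier transform $\hat M(\omega)$. Let $S_1,S_2$ be the Fourier transforms of $\langle a^\dagger(0)a(\tau)\rangle$ and $\langle b^\dagger(0)b(\tau)\rangle$. All three are bounded rational functions. After filtering,
$$M(\tau)=\int\hat f(-\omega)\hat g(\omega)\hat M(\omega)e^{-i\omega\tau}\frac{d\omega}{2\pi},\qquad N_A=\int|\hat f|^2S_1\frac{d\omega}{2\pi},\qquad N_B=\int|\hat g|^2S_2\frac{d\omega}{2\pi}.\tag{S3}$$

We have $M_0(0^+)=\bar\gamma c$, and $M_0(0^-)=0$ because $\sigma_1\sigma_2=0$. Integration by parts gives, for $|\omega|\to\infty$,
$$\hat M=\frac{i\bar\gamma c}{\omega}+O(\omega^{-2}),\qquad S_i=\frac{D_i}{\omega^2}+O(|\omega|^{-3}),\tag{S4}$$
with $D_i=-2\gamma_i\,\mathrm{Re}\langle\sigma_i^\dagger\mathcal L^\dagger\sigma_i\rangle$. This agrees with Eq. (7), by stationarity and the identity
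$$\mathcal L^\dagger(\sigma^\dagger\sigma)-(\mathcal L^\dagger\sigma^\dagger)\sigma-\sigma^\dagger\mathcal L^\dagger\sigma=\sum_L[\sigma,L]^\dagger[\sigma,L].$$
The two radiative jumps alone give $D_i\ge\bar\gamma^2p$. Since $0<|c|^2\le\rho_Gp$, the $D_i$ are positive and $0<\Lambda<\infty$.

Finally, for normalized modes of the two fields,
$$|\langle BA\rangle|^2\le\langle A^\dagger A\rangle\big(1+\langle B^\dagger B\rangle\big),$$
and the same holds with $A$ and $B$ exchanged. Concentrating the modes at $-\omega$ and $\omega$ yields
$$|\hat M|^2\le U^2+U,\qquad U(\omega)=\sqrt{S_1(-\omega)S_2(\omega)}.\tag{S5}$$

*The bare interferometer*

In the four-level model the stationary equations are
$$(\Gamma_{XX}+i\delta)\,c=-\tfrac i2\Omega(\rho_G-p),\qquad \gamma_{XX}\,p=-\Omega\,\mathrm{Im}\,c,\qquad \gamma_X\rho_X=\gamma_1p .$$
Together with $\rho_G=1-(1+r)p$, they give $\rho_G-p=1/(1+s)$ and Eq. (1).

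For $\tau>0$, we have $M_0=\bar\gamma\,\mathrm{tr}[\sigma_2e^{\mathcal L\tau}(\sigma_1\rho)]$, with
$$\sigma_1\rho=c\,|X\rangle\langle G|+p\,|X\rangle\langle XX| .$$
The span of these two operators is invariant under $\mathcal L$. On it, $\mathcal L$ is an anti-Hermitian matrix minus a diagonal matrix whose entries are at least $\gamma_X/2$. Therefore
$$|M_0|^2\le\bar\gamma^2(|c|^2+p^2)e^{-\gamma_X\tau}.$$
After an XX photon the emitter stays in $|X\rangle$ with probability $e^{-\gamma_X\tau}$, so $G^{(2)}\ge\bar\gamma^2pe^{-\gamma_X\tau}$. Hence
$$\frac{|M_0|^2}{G^{(2)}}\le\frac{|c|^2}{p}+p=\frac{\zeta+s/(2+r)}{1+s}.$$

For $\tau<0$ the later operator is $\sigma_1=|X\rangle\langle X|\sigma_1$, and Cauchy–Schwarz gives $|M_0|^2\le\rho_XG^{(2)}$. This proves the first inequality in Eq. (3). The second follows from $\rho_X<1/2$ and $1/(2+r)<1/2$.

At $\tau=0^+$ we have $|M_0|^2=\bar\gamma^2|c|^2$, $G^{(2)}=\bar\gamma^2p$ and $N_AN_B=\bar\gamma^2p\rho_X$. This gives Eq. (4).

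If $V\ge1-\varepsilon>1/2$, then $1-\varepsilon\le|c|^2/p+p\le\rho_G$, so $(1+r)p\le\varepsilon$. For $\tau<0$, the same two-dimensional evolution applied to $\sigma_2\rho=\rho_X|G\rangle\langle X|$ gives $|M_0|^2\le\bar\gamma^2\rho_X^2e^{-\gamma_X|\tau|}$. Thus
$$P\le\gamma_1(|c|^2+p^2+\rho_X^2)\le\gamma_1(p+\rho_X)\le\gamma_1\varepsilon .$$
With $R=P/V$, this completes the proof of Result 1.

*Opposite dispersion*

By Eq. (S3), $\beta$ cancels from $M$, $N_A$ and $N_B$.

The filtered cumulant is an integral of a smooth spectrum times
$$\hat f^*(\omega_1)\,\hat g^*(\omega_2)\,\hat g(\omega_3)\,\hat f(\omega_4)\,e^{i(\omega_2-\omega_3)\tau}$$
over the plane $\omega_1+\omega_2=\omega_3+\omega_4=:\nu$. Put $y=\omega_4-\omega_1=\omega_2-\omega_3$. The dispersive phase is
$$\tfrac\beta2\big(\omega_2^2-\omega_1^2+\omega_4^2-\omega_3^2\big)=\beta\nu y .$$
Integrating out $\omega_1$ gives
$$K(\tau)=\iint\Phi(\nu,y)\,e^{iy(\beta\nu+\tau)}\,dy\,d\nu ,$$
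where $\Phi$ is smooth, compactly supported, and independent of $\beta$ and $\tau$. Two integrations by parts in $y$ give
$$|K(\tau)|\le C\int\frac{d\nu}{1+(\beta\nu+\tau)^2}=\frac{\pi C}{\beta}.$$
This proves Result 2.

If $f_0$ and $g_0$ increase to one, then $M\to M_0$ in $L^2$ and the fluxes tend to their unfiltered values. Shrinking the window $[0,w]$ then gives Eq. (6).

These filters can be made causal. Truncate both kernels, delay them equally, and rescale them to keep the transmission at most one. Apart from the common delay, the change is arbitrarily small in $L^1$. All correlation functions are bounded, so $P$ and $R$ change arbitrarily little.

*Achievable rate*

Let $\chi$ be smooth and even, with $0\le\chi\le1$ and compact support in $|x|\ge1$. In Result 2 choose
$$f_0=\chi(\omega/\Delta)\,\mathrm{sgn}\,\omega,\qquad g_0=\chi(\omega/\Delta),\qquad W=[-w/\Delta,\,w/\Delta].$$
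The sign makes the two spectral wings add constructively. Define
$$m(u)=\int\chi^2(x)\,e^{-ixu}\frac{dx}{|x|},\qquad I=\int_{-w}^w|m|^2du,\qquad J=\int\chi^2(x)\frac{dx}{x^2}.$$
Equations (S3) and (S4) give, as $\Delta\to\infty$,
$$|M(u/\Delta)|\to\frac{\bar\gamma|c|}{2\pi}|m(u)|,\qquad N_A\sim\frac{D_1J}{2\pi\Delta},\qquad N_B\sim\frac{D_2J}{2\pi\Delta}.$$
Consequently
$$P\sim\frac{\bar\gamma^2|c|^2I}{4\pi^2\Delta},\qquad \frac{2E}P\sim\frac{4wD_1D_2J^2}{\bar\gamma^2|c|^2I\,\Delta^2}.$$

Fix $0<\eta<1$ and choose $\Delta$ so that the last expression equals $(1-\eta)\varepsilon$. For small $\varepsilon$ we then have $2E/P<\varepsilon$. By Result 2, $V>1-\varepsilon$ at a sufficiently large finite $\beta$. Using $R\ge P$ and letting $\eta\to0$,
$$\liminf_{\varepsilon\to0}\frac{R^*}{\sqrt\varepsilon}\ge\Lambda\,\frac{I^{3/2}}{8\pi^2J\sqrt w}.$$

Now let $\chi$ increase to the indicator of $|x|>1$. Then $J\to2$, and $m\to-2\,\mathrm{Ci}(|u|)$ in $L^2$, where Ci is the cosine integral. With Euler's constant $\gamma_E$, we have $-\mathrm{Ci}(u)\ge-\gamma_E-\ln u$. For $w=e^{-\gamma_E-\ell}$ and $\ell\ge0$, this gives
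$$I\ge8\int_0^w\big(\ell+\ln(w/u)\big)^2du=8w(\ell^2+2\ell+2).$$
The prefactor of $\Lambda$ is therefore at least
$$\frac{\sqrt2}{\pi^2}\,e^{-\gamma_E-\ell}\,(\ell^2+2\ell+2)^{3/2},$$
which equals $0.351$ at $\ell=1.6$. This proves the lower bound in Eq. (8).

At a fixed delay $T>0$, the dispersion argument applies to each of the sixteen cumulants in Eq. (S1). The terms $M(\tau\pm T)$ and $C_{A,B}(T)$ are Fourier transforms, at an argument of order $\Delta T$, of compactly supported functions of $\omega/\Delta$ whose derivatives are bounded uniformly in $\Delta$. They decay faster than any power of $\Delta$, so the same lower bound holds.

Quasi-static blinking or spectral diffusion among finitely many configurations averages $P$, $E$ and $K$. The construction then holds with $|c|^2$ and $D_1D_2$ replaced by their averages.

In the four-level model, Eq. (7) gives $D_1=D_2=2\gamma_1p\,\Gamma_X$. Together with Eq. (1), this gives Eq. (10).

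*Upper bounds on the rate*

For $k>1$, put
$$h=\max\{|\hat M|-kU,\,0\},\qquad Q(k)=\int h^2\frac{d\omega}{2\pi}.$$
Split $\hat M=\hat M'+\hat M''$ with $|\hat M'|\le kU$ and $|\hat M''|=h$.

For each pair of channels, Eq. (S3) and Cauchy–Schwarz give $|M'(\tau)|\le k\sqrt{N_AN_B}$. By Plancherel's theorem and passivity, the sum of $\int|M''|^2d\tau$ over all channel pairs is at most $Q(k)$. The triangle inequality then gives
$$\sqrt P\le k\sqrt E+\sqrt{Q(k)} .$$

If $V\ge1-\varepsilon$, Eq. (S2) gives $E\le\varepsilon'P$ with $\varepsilon'=\varepsilon/(1-\varepsilon)$. For $\varepsilon<0.1$, choose $k=1/(3\sqrt{\varepsilon'})$. Then $P\le9Q/4$, so
$$R^*(\varepsilon)\le\frac{9\,Q(k)}{4(1-\varepsilon)}.\tag{S6}$$

Wherever $h>0$ we have $U<|\hat M|/k$, and Eq. (S5) forces $|\hat M|<\lambda:=k/(k^2-1)$. Thus
$$h\le\min\{|\hat M|,\lambda\}.\tag{S7}$$

**Fixed emitter.** Take any $\mu>\bar\gamma|c|$ and $0<D<\sqrt{D_1D_2}$. By Eq. (S4), $|\hat M|\le\mu/|\omega|$ and $U\ge D/\omega^2$ outside a fixed interval. By Eq. (S7), that interval contributes $O(k^{-2})$ to $Q$. The rest contributes at most
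$$\frac1\pi\int_{kD/\mu}^\infty\Big(\frac\mu\omega-\frac{kD}{\omega^2}\Big)^2d\omega=\frac{\mu^3}{3\pi kD}.$$
Hence $\limsup_{k\to\infty}kQ(k)\le\Lambda/3\pi$. Equation (S6) now gives the upper bound in Eq. (8).

**All emitters.** We use a form of the classical weak-type bound for Cauchy transforms, and include its proof. Let $v_1,v_2$ be emitter operators with zero mean. Put $\mathcal C_{ij}(\tau)=\langle v_i^\dagger(\tau)v_j(0)\rangle$ and $F(\omega)=\int_0^\infty\mathcal C(\tau)e^{i\omega\tau}d\tau$. We claim that
$$\int\min\{\|F\|,\lambda\}^2\frac{d\omega}{2\pi}\le2\lambda\,\mathrm{tr}\,\mathcal C(0).\tag{S8}$$

The matrix function $\mathcal C$ is continuous and positive definite. It can therefore be written as $Z^\dagger e^{-i\mathcal H\tau}Z$, with $\mathcal H$ self-adjoint on some Hilbert space. Define
$$\tilde{\mathcal C}(\tau)=Z^\dagger e^{-(i\mathcal H+ZZ^\dagger/\lambda)\tau}Z .$$
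Under this damped evolution a vector $\psi$ loses squared norm at the rate $(2/\lambda)\|Z^\dagger\psi\|^2$. Applying this to both columns of $Z$ gives
$$\int_0^\infty\mathrm{tr}\big(\tilde{\mathcal C}^\dagger\tilde{\mathcal C}\big)\,d\tau\le\frac\lambda2\,\mathrm{tr}\,\mathcal C(0).$$
Duhamel's formula shows that the one-sided transform $\tilde F$ of $\tilde{\mathcal C}$ obeys $\tilde F(1+F/\lambda)=F$. Therefore
$$\|\tilde F\|\ge\frac{\lambda\|F\|}{\lambda+\|F\|}\ge\frac12\min\{\|F\|,\lambda\}.$$
Plancherel's theorem now proves Eq. (S8).

The positive-time part of $M_0$ is an off-diagonal entry of $\mathcal C$ for $(v_1,v_2)=\sqrt{\bar\gamma}\,(\sigma_1,\sigma_2^\dagger)$, with $\mathrm{tr}\,\mathcal C(0)=\bar\gamma(p+\rho_G)$. The negative-time part is such an entry for $\sqrt{\bar\gamma}\,(\sigma_2,\sigma_1^\dagger)$, with $\mathrm{tr}\,\mathcal C(0)=2\bar\gamma\rho_X$. Since $\min\{|\cdot|,\lambda\}$ is subadditive, Eqs. (S7) and (S8) give
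$$\sqrt Q\le\sqrt{2\lambda\bar\gamma(p+\rho_G)}+\sqrt{4\lambda\bar\gamma\rho_X}\le\sqrt{6\lambda\bar\gamma}.$$
The last step uses Cauchy–Schwarz and $p+\rho_G+\rho_X\le1$. Inserting this in Eq. (S6) yields
$$R^*(\varepsilon)\le\frac{81\,\bar\gamma\sqrt\varepsilon}{2\sqrt{1-\varepsilon}\,(1-10\varepsilon)} .$$
This implies Eq. (9) and completes the proof of Result 3.

*Two cavity filters*

For Lorentzian filters, $\dot A=\kappa(a-A)$ and $\dot B=\kappa(b-B)$. We use the moment equations of the filtered fields, as in the sensor method [20]. Define
$$Y_0=\langle G|,\qquad Y_1=\langle XX|,\qquad Y_2=\langle X|A,\qquad Y_3=\langle G|BA,$$
and let $\varrho_{mn}=\mathrm{tr}_{\rm field}(Y_m\rho_{\rm tot}Y_n^\dagger)$, where $\rho_{\rm tot}$ is the state of emitter and fields.

To leading order in $\Omega$, each $Y_m$ is fed only by $Y_{m-1}$. All other terms require a second excitation. We absorb the coupling constants into the $Y_m$, which leaves the ratio $|\varrho_{30}|^2/\varrho_{33}$ unchanged. The stationary equations are then $\varrho_{00}=1$ and, for $(m,n)\ne(0,0)$,
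$$(\alpha_m+\alpha_n+d_{mn})\,\varrho_{mn}=\varrho_{m-1,n}+\varrho_{m,n-1},$$
where terms with a negative index are zero. The amplitude decay rates are
$$(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(0,\ \gamma_{XX}/2,\ \gamma_X/2+\kappa,\ 2\kappa),$$
and $d_{mn}$ is the dephasing rate between the emitter levels in $Y_m$ and $Y_n$. Solving in order gives
$$\varrho_{20}=\frac1{\Gamma_{XX}(\Gamma_X+\kappa)},\qquad \varrho_{30}=\frac{\varrho_{20}}{2\kappa},\qquad \varrho_{21}=\frac{\varrho_{20}}{\alpha_1},\qquad \varrho_{22}=\frac{\varrho_{21}}{\alpha_2},$$
$$\varrho_{31}=\frac{\varrho_{21}+\varrho_{30}}{\Gamma_{XX}+2\kappa},\qquad \varrho_{33}=\frac{\varrho_{22}+\varrho_{31}}{2\kappa(\Gamma_X+3\kappa)}.$$
Both $|M(0)|^2$ and $G^{(2)}(0)$ are of order $\Omega^2$, whereas $N_AN_B=O(\Omega^4)$. Hence $V\to\varrho_{30}^2/\varrho_{33}$, which is Eq. (11).

*Comparison to previous reports*

Table I compares our results with earlier work on single emitters. Its measured and calculated entries are different kinds of evidence.

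TABLE I. Franson visibilities for single emitters.

| Reference | Source | Type | Visibility | Condition |
|---|---|---|---|---|
| [6] | Two-level QD | Experiment | 66% | Dressed-state emission |
| [9] | Two-level QD | Experiment | 92.9(3.9)% | Weak drive, 20 ps window |
| [10] | XX-X cascade | Experiment | 73(2)% | Offset subtracted, 1200 ps window (raw: 56%, up to 82% in short windows) |
| [11] | XX-X cascade | Experiment | 64(7)% | Offset subtracted, 80 ps window |
| [12] | Undriven cascade | Theory | 19% raised to 51% | Example with delayed feedback |
| Result 1 | Driven cascade, no filter | Theory | At most $\max\{1/2,\zeta\}$ | Rate $O(1-V)$ |
| Result 3 | Driven cascade, filtered | Theory | Arbitrarily close to 100%, raw | Any drive and dephasing, optimal rate $\Theta(\sqrt{1-V})$ |
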